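\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Ex}{\mathcal E_k}
\newcommand{\Z}{\mathcal Z_k}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\sc Example}
\newtheorem{remark}{\sc Remark}

\title{The Exact Error of Denoising Individual Data by Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denoising by compression replaces a noisy word by the explanation that gives it the shortest two-part description. Vereshchagin and Vit\'anyi proved that this explanation fits the data as well as any other. Its exact distance from the clean word has been known only for stationary random sources. We determine this distance for every individual clean word. With high probability over the noise, the explanations with nearly shortest descriptions lie close to a sphere. The center of the sphere is as near to the clean word as the output of any short program, and each of the explanations has twice the squared error of the center, up to a vanishing term. Both errors are thus determined by the noisy word alone. The law holds at every noise level for a class of discrete channels that includes the binary symmetric and erasure channels, for Gaussian noise, for classification with noisy labels, and for compressed sensing. For discrete channels we also find the error under every single-letter loss, and we show that at most noise levels the law survives a sublinear excess in description length. Finally, we express the Kolmogorov complexity of every word as the area under the Shannon entropy curve of its centers.
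\end{abstract}

\section{Introduction}

Lossy compression can remove noise. Noise is expensive to describe, so a short approximate description of the data tends to keep the structure and drop the noise. The ideal form of the method picks the candidate for the clean data that minimizes its own Kolmogorov complexity plus the number of bits needed for the noise. Statisticians know this rule as minimum description length, and learning theorists as Occam's razor. A user of the rule wants to know how far the result is from the clean data, and whether another method would have come closer. We answer both questions for individual clean data. Only the noise is random.

Appendix~\ref{app.kc} lists the facts on Kolmogorov complexity that we use. Appendix~\ref{app.split} checks our hypotheses for the examples, and Appendix~\ref{app.proofs} proves the theorems.

\subsection{Related Work}

Natarajan \cite{Na95} proposed to denoise by compressing at a distortion equal to the noise level. Donoho \cite{Do02} studied the ideal method for stationary ergodic sources in binary and Gaussian noise. He found that it behaves like a sample from the posterior distribution, with twice the Bayes risk. This analysis was developed in \cite{WO05}, and extended in \cite{SOW25} to general memoryless channels under a mixing condition on the source. A factor two was conjectured for compressed sensing in \cite{ZBD15}; see also \cite{Ba11}. In all these works the clean data come from a stationary source, which defines both the posterior and the benchmark.

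For individual data, Vereshchagin and Vit\'anyi \cite{VV04,VV10} proved that the simplest model of a given size is also the best-fitting one. They concluded that the residual left by compression looks like noise, and proposed the compressed word as a candidate for the clean word. Experiments in \cite{RV12} support this. Their theorems do not bound the distance between the two words. The classical bounds \cite{BEHW87,BC91} do bound the error, by a multiple of the complexity of the truth divided by the sample size. They do not give its value or compare it with that of other methods.

There are denoisers for individual sequences that do not use compression. That of \cite{DUDE} competes with sliding-window rules, and that of \cite{Or20} with any two given denoisers on the binary symmetric channel.

We borrow several ideas. Validation by adding noise appears in \cite{Ne00}, unbiased loss estimates from the inverse of the channel in \cite{DUDE}, and their combination with a slight randomization in \cite{Or20}. Taking the center of a set of feasible candidates is standard in optimal recovery \cite{MR77}. The telescoping sum behind Theorem~\ref{th.chain} resembles the argument of \cite{Mo08}. Theorem~\ref{th.area} is an individual counterpart of the area theorem of coding theory \cite{AKB04}. Our main tool from algorithmic information theory is Theorem~2 of \cite{VV10}.

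\subsection{Results}

Let $y$ be the clean word and $x$ the noisy word. Take all explanations of $x$ whose two-part descriptions are nearly shortest, and view them as points of a Euclidean space. Let $\bar y$ and $\rho$ be the center and radius of the smallest ball that contains them. Theorem~\ref{th.main} states that for every $y$, with high probability,
\[
\|y-z\|^2=\rho^2+\|z-\bar y\|^2+o(1)
\quad\text{and}\quad
\|y-\hat y\|^2=2\rho^2+o(1).
\]
Here $z$ is any estimate that a short program computes from $x$, and $\hat y$ is any of the explanations. So $\rho^2$ is the least attainable error, the center attains it, and compression gives exactly twice as much. No noise level is excluded.

Corollary~\ref{cor.type} gives the joint letter frequencies of $y$ and $\hat y$ for discrete channels. Theorem~\ref{th.chain} treats imperfect compressors and noiseless learning, at most noise levels and sample sizes. Corollary~\ref{cor.bayes} recovers Donoho's factor two and extends it to all simple priors, stationary or not, and to compressed sensing. Theorem~\ref{th.area} recovers the complexity of $y$ from the centers at all erasure rates.

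As in \cite{VV10}, the method is an ideal one: the center is computable only in the limit, and the law of the noise is known. Our error terms are additive, and we have not optimized their exponents.

\section{Preliminaries}

\subsection{Denoising Vocabulary}

We write $C(u)$ and $C(u\mid v)$ for plain Kolmogorov complexity, and $I(u:v)=C(v)-C(v\mid u)$. Logarithms are binary.

\begin{definition}
A \emph{noise model} consists of a finite set $\X$ of \emph{source words}, a finite set $\Y$ of \emph{destination words}, and a rational probability distribution $P_w$ on $\X$ for every $w\in\Y$. The destination words are rational points of a Euclidean space with a rational inner product. The model also specifies a ball or box $\K\supseteq\Y$, centered at the origin, whose points are called \emph{estimates}.
\end{definition}

The clean word is a fixed $y\in\Y$, and the observed word $x$ is drawn from $P_y$.

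\begin{definition}
The \emph{two-part length} of $w\in\Y$ for $x$, and the \emph{randomness deficiency} of $x$ for $w$, are
\[
L_x(w)=C(w)+\lceil\log 1/P_w(x)\rceil,\qquad
\delta(x\mid w)=\lceil\log 1/P_w(x)\rceil-C(x\mid w).
\]
Both are infinite if $P_w(x)=0$. The set of \emph{explanations} of $x$ with tolerance $k$, and the set of \emph{simple estimates}, are
\[
\Ex(x)=\{w\in\Y: L_x(w)\le \min L_x+k\},\qquad
\Z(x)=\{z\in\K\text{ rational}: C(z\mid x)\le 2k\}.
\]
\end{definition}

The programs that produce simple estimates may run for any time and may be chosen with knowledge of both $x$ and $y$.

\subsection{Center and Radius}

\begin{definition}
The \emph{center} $\bar y=\bar y(x)$ and the \emph{radius} $\rho=\rho(x)$ are those of the smallest ball containing $\Ex(x)$.
\end{definition}

The center of the smallest ball around a finite set is a convex combination of points of the set that lie on the boundary. Hence there is a distribution $\pi$ on $\Ex(x)$, depending only on $x$, with mean $\bar y$ and
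\begin{equation}\label{eq.pi}
\sum_w\pi(w)\|w-z\|^2=\rho^2+\|z-\bar y\|^2\qquad\text{for all }z.
\end{equation}
It follows that $2\rho^2$ is the largest mean squared distance between two explanations drawn independently from a common distribution.

\subsection{Error Terms}

Every model has a size parameter $n$. Constants in $O(\cdot)$ may depend on the constants in Properties 1 and 2 below and on the fixed parameters of an example. They never depend on $x$, $y$, $k$ or $\eps$. Throughout, $c_0\log n\le k\le n$ for a large enough constant $c_0$, and $n^{-1/2}\le\eps=O(1)$.

\section{Noise Models}

We need to be able to cross-validate. A \emph{split} is a randomized procedure, with finitely many outcomes and rational probabilities, that turns $x$ into a \emph{training word} $x'$ and a \emph{score} $S$. The score is a program that assigns a rational number $S(z)$ to each rational estimate $z$.

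\begin{description}
\item[\bf Property 1.]\hspace{2em} The model has complexity $O(\log n)$, and $\K$ has diameter $O(1)$. The numbers $\log|\X|$, $\log|\Y|$, and $\log 1/P_w(x)$ for $P_w(x)>0$, are bounded by a polynomial in $n$.
\item[\bf Property 2.]\hspace{2em} There is a split of \emph{accuracy} $\eps$. That is, for every $w\in\Y$ and every map $Z$ from training words to rational estimates, if $x$ is drawn from $P_w$ then
\[
\Pr\bigl[\,\bigl|S(Z(x'))-\|w-Z(x')\|^2\bigr|>\eps\,\bigr]\le 2^{-5k}.
\]
The split and $\eps$ have complexity $O(\log n)$.
\item[\bf Property 3.]\hspace{2em} The training words belong to $\X$. If $x$ is drawn from $P_w$, then the law of $x'$ is within $\eps$ of $P_w$ in total variation.
\end{description}

By truncation we may assume that $0\le S(z)=O(1)$. All our arguments relativize. A model of high complexity can therefore be treated by putting its description in the condition of every complexity. The split is used only in the proofs.

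\begin{example}\label{ex.dmc}
\emph{Discrete channels.} Let $W(b\mid a)$ be a fixed rational channel with finite input alphabet $\Gamma$ and linearly independent rows. Assume that each output letter is possible either for all inputs or for just one, and that some letter is possible for all inputs. This covers every channel with positive entries and independent rows, the erasure channel, and the Z-channel. Let $\Y=\Gamma^n$, or any subset of complexity $O(\log n)$, and let $P_w(x)=\prod_iW(x_i\mid w_i)$. Represent each letter by its indicator vector. Put $\K=[-1,1]^{n\times\Gamma}$ and $\ip{z,z'}=\frac1n\sum_{i,a}z_i(a)z_i'(a)$. Then $\|w-w'\|^2$ is twice the relative Hamming distance, and every $\bar y_i$ is a probability vector on $\Gamma$.
\end{example}

\begin{example}\label{ex.gauss}
\emph{Gaussian noise.} Give $\mathbb R^n$ the inner product $\frac1n\sum_iz_iz_i'$. Let $\K$ be a ball of fixed radius $R$, and let $\Y$ be a fine grid in it. The source word is $y$ plus a standard normal vector, finely rounded.
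\end{example}

\begin{example}\label{ex.sample}
\emph{Samples.} The source word consists of $n$ independent records $(t,\beta)$.

In \emph{classification}, $t$ has a known distribution $\mu$ on a finite domain, and $\Y$ is any class of functions to $\{-1,1\}$, subject to Property~1. The label $\beta$ is $y(t)$, flipped with a fixed rational probability $0<p<\frac12$. The inner product is that of $L^2(\mu)$, and $\K$ consists of the functions to $[-1,1]$. Then $\|y-w\|^2$ is four times the test error of $w$.

In \emph{compressed sensing}, $\K$ is the ball of fixed radius $R$ in $\mathbb R^N$, with $N=n^{O(1)}$ and the usual inner product, and $\Y$ is a fine grid in it. The vector $t$ is standard normal, and $\beta$ is $\ip{t,y}$ plus standard normal noise. The records are finely rounded.
\end{example}

\begin{lemma}\label{lem.examples}
Let $k\le\sqrt n$. Discrete channels, Gaussian noise and classification have Properties 1--3 with $\eps=O((k^2/n)^{1/6})$. Compressed sensing has them with $\eps=O(\sqrt k\,n^{-\alpha/8})$, where $\alpha=\min\{1,1/(4R^2)\}$, as long as this bound is $O(1)$.
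\end{lemma}

The proof is in Appendix~\ref{app.split}. In particular, $\eps$ is polynomially small in every example when $k=\lceil c_0\log n\rceil$.

\section{Explanations}

In this section only Property 1 is assumed. Call $x$ \emph{typical} for $y$ if $\delta(x\mid y)\le c_1\log n$. We fix the constant $c_1$ so that this fails with $P_y$-probability at most $1/n$; see Appendix~\ref{app.kc}. The first lemma is the best-fit theorem of \cite{VV10} in our notation.

\begin{lemma}\label{lem.fit}
If $x$ is typical for $y$, then every $w\in\Ex(x)$ has $\delta(x\mid w)\le k+O(\log n)$ and $C(w\mid x)\le k+O(\log n)$.
\end{lemma}

\begin{proof}
Let $l=\lceil\log1/P_y(x)\rceil$. Apply Lemma~\ref{lem.vv} of Appendix~\ref{app.kc} to the relation $\lceil\log1/P_w(x)\rceil\le l$. It gives a word with two-part length at most
\begin{equation}\label{eq.short}
I(x:y)+l+O(\log n)=C(x)+\delta(x\mid y)+O(\log n)=C(x)+O(\log n).
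\end{equation}
So every $w\in\Ex(x)$ has $L_x(w)\le C(x)+k+O(\log n)$. By symmetry of information,
\begin{equation}\label{eq.identity}
L_x(w)-C(x)=\delta(x\mid w)+C(w\mid x)+O(\log n),
\end{equation}
and both terms on the right are at least $-O(\log n)$.
\end{proof}

The clean word is usually not an explanation, since $C(y\mid x)$ can be proportional to $n$. Nevertheless, it lies almost inside the ball of the explanations.

\begin{lemma}\label{lem.center}
For every $x$ there is an average $\tilde y$ of $n$ destination words with $C(\tilde y\mid x)=O(\log n)$ and $\|\tilde y-\bar y\|=O(n^{-1/2})$. If $x$ is typical for $y$, then $\|y-\bar y\|^2\le\rho^2+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Given $x$, $k$ and $\min L_x$, we can enumerate $\Ex(x)$. Given also $\lfloor n\rho^2\rfloor$, we can stop as soon as the enumerated set $F$ is nonempty and has squared radius $\rho_F^2\ge\lfloor n\rho^2\rfloor/n$. Its center $\bar y_F$ is rational and computable. Identity \eqref{eq.pi} for $F$, with $z=\bar y$, gives $\rho_F^2+\|\bar y-\bar y_F\|^2\le\rho^2$. Hence $\|\bar y-\bar y_F\|^2\le1/n$. The average of $n$ independent draws from the distribution $\pi$ of $F$ has mean squared distance $\rho_F^2/n$ from $\bar y_F$. Let $\tilde y$ be the first average of $n$ words of $F$ that is at least this close.

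Now let $x$ be typical for $y$, let $l$ be as in the previous proof, and put $j=\lfloor n\|y-\tilde y\|^2\rfloor$. Apply Lemma~\ref{lem.vv} to the pair $u=(x,\tilde y)$ and the relation
\[
\lceil\log1/P_w(x)\rceil\le l\quad\text{and}\quad\|w-\tilde y\|^2\ge j/n .
\]
Since $I(u:y)\le I(x:y)+O(\log n)$, the resulting word $w$ obeys the bound \eqref{eq.short}. By \eqref{eq.identity}, $\min L_x\ge C(x)-O(\log n)$. None of these constants depends on $k$, so $w\in\Ex(x)$ if $c_0$ is large enough. Thus $\|w-\bar y\|\le\rho$, while $\|y-\tilde y\|^2\le\|w-\tilde y\|^2+1/n$.
\end{proof}

\section{Error}

\begin{theorem}\label{th.main}
Let a noise model have Properties 1--3. For every $y\in\Y$ there is a function $\xi(x)\ge0$, with expectation $O(\sqrt\eps)$ under $P_y$, such that the following equalities hold up to an error of at most $\xi(x)$.

{\rm(i)} $\|y-z\|^2=\rho^2+\|z-\bar y\|^2$ for every $z\in\Z(x)$ and for $z=\bar y$.

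{\rm(ii)} $\|\hat y-\bar y\|^2=\rho^2$ for every $\hat y\in\Ex(x)$.

{\rm(iii)} $\|y-\hat y\|^2=2\rho^2$ for every $\hat y\in\Ex(x)$.
\end{theorem}

By (i) and Lemma~\ref{lem.center}, $\rho^2$ is the least squared error of a simple estimate, and $\tilde y$ attains it. By (iii), the error of compression equals the largest mean disagreement among the nearly shortest explanations. In particular, compression recovers $y$ with vanishing error if and only if some short program does.

\begin{example}
Consider the binary symmetric channel with crossover probability $p<\frac12$. The denoiser of \cite{VV10} is a word $\hat x$ of least complexity in the Hamming ball around $x$ whose radius is the amount of noise, that is, the distance from $x$ to $y$. Lemma~\ref{lem.vv} gives $C(\hat x)\le I(x:y)+O(\log n)$, and $P_{\hat x}(x)\ge P_y(x)$. As in the proof of Lemma~\ref{lem.center}, $\hat x\in\Ex(x)$ whenever $x$ is typical for $y$. So the fraction of wrong bits in $\hat x$ is $\rho^2+o(1)$ with high probability.
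\end{example}

\begin{remark}\label{rem.typical}
The theorem cannot hold for all typical pairs. By Lemma~\ref{lem.fit}, $x$ also has logarithmic deficiency for its shortest explanation $\hat y$. If $\hat y$ had been the clean word, the error would have been zero, whatever the value of $\rho$. The theorem says that for a clean word fixed in advance such coincidences are rare.
\end{remark}

\section{Loss Functions}

An individual word has no posterior distribution. For discrete channels the probability vectors $\bar y_i$ take its place.

\begin{corollary}\label{cor.type}
In Example~\ref{ex.dmc} let $k=o(\sqrt n)$. For every $y$, with probability $1-o(1)$, the following hold for all $a,b\in\Gamma$, all words $z\in\Gamma^n$ with $C(z\mid x)\le k$, and all $\hat y\in\Ex(x)$:
\begin{align}
\frac1n|\{i:y_i=a,\ z_i=b\}|&=\frac1n\sum_{i:\,z_i=b}\bar y_i(a)+o(1),\label{eq.cal}\\
\frac1n|\{i:y_i=a,\ \hat y_i=b\}|&=\frac1n\sum_{i}\bar y_i(a)\,\bar y_i(b)+o(1).\label{eq.type}
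\end{align}
The terms $o(1)$ are uniform in $y$, $z$ and $\hat y$.
\end{corollary}

Thus $y$ and $\hat y$ have the joint frequencies of two independent samples from the vectors $\bar y_i$. Let $\lambda(a,b)$ be a fixed rational loss function. Up to $o(1)$, the average loss of compression and the least average loss of a short program are, respectively,
\[
\frac1n\sum_i\sum_{a,b}\bar y_i(a)\bar y_i(b)\lambda(a,b)
\qquad\text{and}\qquad
\frac1n\sum_i\min_b\sum_a\bar y_i(a)\lambda(a,b).
\]
The second is attained by choosing the best letter for $\tilde y_i$ at each position. For binary words and Hamming loss this is a weighted majority vote of explanations. If the vote has error $e$, then compression has error between $e$ and $2e(1-e)$, up to $o(1)$.

\section{Imperfect Compression}

Suppose that a real compressor finds a word $w$ and a two-part code for $x$ through $w$ that is at most $k-O(1)$ bits longer than $\min L_x$. Then $w\in\Ex(x)$. It is therefore useful to allow every tolerance $k=o(n)$. We can do so, and drop Property~3, by averaging over the noise level.

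\begin{theorem}\label{th.chain}
Let $P^0,\dots,P^{J+1}$ be noise models with Property 1 and with the same $\Y$ and $\K$. Suppose that every $P^j$ with $j\le J$ has Property 2, and that its training word has the law $P^{j+1}_w$ when $x$ is drawn from $P^j_w$. Then for every $y\in\Y$, Items {\rm(i)--(iii)} of Theorem~\ref{th.main} hold in the model $P^j$ with errors $\xi_j$ such that
\[
\frac1J\sum_{j=1}^J\E\,\xi_j=O\bigl(\sqrt{\eps+1/J}\bigr).
\]
\end{theorem}

\begin{example}\label{ex.levels}
Let $k=o(n)$ and $J=\lceil(n/k)^{1/3}\rceil$. The splits of Appendix~\ref{app.split}, with $\tau=1/J$, turn any channel of Example~\ref{ex.dmc} into such a chain with $\eps=O(1/J)$. For the binary symmetric channel the crossover probabilities satisfy $1-2p_j=(1-1/J)^j(1-2p_0)$. The average error term is $O((k/n)^{1/6})$. So for every $y$, at most of these noise levels, no program of length $k$ beats the center. At the same levels every compressor that comes within $k$ bits of the optimum has twice the squared error of the center.
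\end{example}

\begin{example}\label{ex.occam}
Consider classification without label noise. The shortest explanation is now the simplest function in $\Y$ that is consistent with the sample. Take $J$ as above, and let a split remove the last $\lfloor n/(2J+2)\rfloor$ records and compute the score on them. Hoeffding's inequality gives $\eps=O(1/J)$. Hence for every target function, and most of the resulting sample sizes between $n/2$ and $n$, the simplest consistent function has test error $\rho^2/2+o(1)$ with high probability. This is at most twice the test error of any learner of complexity at most $k$, plus $o(1)$.
\end{example}

\section{Algorithmic versus Probabilistic Denoising}

If the clean word is itself random, then the center approximates the posterior mean, although it is defined without the prior.

\begin{corollary}\label{cor.bayes}
Assume Properties 1--3. Let $y$ be drawn from any distribution on $\Y$, and let $m$ be the least mean squared error of a function of $x$. Suppose that some function $f$, with $f(x)\in\Z(x)$ for all $x$, has mean squared error at most $m+\gamma$. Then, for any choice of $\hat y\in\Ex(x)$,
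\[
\E\bigl\|\bar y-\E[y\mid x]\bigr\|^2=O(\gamma+\sqrt\eps),\qquad
\E\|y-\hat y\|^2=2m+O(\gamma+\sqrt\eps).
\]
\end{corollary}

\begin{proof}
By Item (i), and up to $O(\sqrt\eps)$, we have
\[
m\le\E\|y-\bar y\|^2=\E\rho^2\le\E\|y-f(x)\|^2\le m+\gamma .
\]
The first expectation in the corollary equals $\E\|y-\bar y\|^2-m$. The second is given by Item (iii).
\end{proof}

For a rational prior of complexity at most $k$, take $f$ to be the posterior mean and $\gamma=0$. For a stationary source on a discrete channel, martingale convergence gives a fixed sliding-window rule $f$ for every $\gamma>0$ and all large $n$. No ergodicity or mixing is needed. For compressed sensing the corollary proves the factor two anticipated in \cite{ZBD15}, with equality, for Kolmogorov complexity and simple priors. We make no claim about the computable universal code used in that paper.

\begin{example}
Let $y$ be uniform on $\{0,1\}^n$ and let the channel be binary symmetric. Then $\bar y_i(x_i)$ is close to $1-p$ at most positions. The vote returns essentially $x$, with error $p$. Compression has error $2p(1-p)$. So the best-fitting explanation can be farther from the clean word than the noisy word is.
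\end{example}

The centers also determine the complexity of the clean word. Let $x^\theta$ be obtained from $y\in\Gamma^n$ by erasing each letter independently with probability $\theta$. For the erasure channel, $\Ex(x)$ consists of the nearly simplest completions of $x$, so $\bar y(x)$ does not depend on $\theta$. Let $H$ denote Shannon entropy.

\begin{theorem}\label{th.area}
Let $\Y=\Gamma^n$ and $k=\lceil c_0\log n\rceil$. Uniformly over $y\in\Gamma^n$,
\[
C(y)=\int_0^1h_y(\theta)\,d\theta+o(n),
\qquad\text{where}\quad
h_y(\theta)=\frac1\theta\,\E\sum_{i=1}^nH\bigl(\bar y_i(x^\theta)\bigr).
\]
\end{theorem}

\appendix

\subsection{Kolmogorov Complexity}\label{app.kc}

For background see \cite{LV08}. Under Property 1 all source and destination words have complexity $n^{O(1)}$. Symmetry of information therefore takes the form $C(u,v)=C(u)+C(v\mid u)+O(\log n)$.

Suppose that a set $B\subseteq\X$ can be enumerated from $w$ and $O(\log n)$ more bits, and that $P_w(B)\le2^{-s}$. At most $2^{l-s}$ of its elements have $\lceil\log1/P_w(x)\rceil=l$. Describing them by their index gives
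\begin{equation}\label{eq.test}
\delta(x\mid w)\ge s-O(\log n)\qquad\text{for all }x\in B.
\end{equation}
In particular, $\delta(x\mid w)\ge-O(\log n)$ always. In the other direction, at most $2^l$ words have $C(x\mid w)=l$. Summing over $l$ shows that $\delta(x\mid w)>s$ has $P_w$-probability at most $n^{O(1)}2^{-s}$.

We use the following part of \cite[Theorem 2]{VV10}. \emph{Let $\mathcal A$ be a family of subsets of $\{0,1\}^r$ with $C(\mathcal A)=O(\log r)$, and let $u\in B\in\mathcal A$. Then some $A\in\mathcal A$ contains $u$ and has $C(A)\le I(u:B)+O(\log C(B)+\log r)$.}

\begin{lemma}\label{lem.vv}
Let $\mathcal R\subseteq\mathcal U\times\Y$ be a relation, where $\mathcal U$ and $\mathcal R$ have complexity $O(\log n)$ and $\log|\mathcal U|=n^{O(1)}$. If $(u,y)\in\mathcal R$, then $(u,w)\in\mathcal R$ for some $w$ with $C(w)\le I(u:y)+O(\log n)$.
\end{lemma}

\begin{proof}
Encode $\mathcal U$ by strings of one length $r$ with $n\le r\le n^{O(1)}$. Apply the quoted theorem to the sets $B_w=\{u':(u',w)\in\mathcal R\}$. Since $B_y$ is computed from $y$, we have $I(u:B_y)\le I(u:y)+O(\log n)$. Let $w$ be the first word with $B_w=A$.
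\end{proof}

\subsection{Splits for the Examples}\label{app.split}

We prove Lemma~\ref{lem.examples}. Property 1 is immediate. Each split has a parameter $\tau\le\frac12$, the reciprocal of an integer at most $n$. We show that its accuracy is $O(\sqrt{k/(\tau n)})$. We may assume that $k/(\tau n)$ is below a small constant, since otherwise the claim is trivial.

\emph{Discrete channels.} Let $\nu$ be the uniform distribution on the set $\Sigma_0$ of output letters that are possible for all inputs. Select each position independently with probability $\tau$, and replace the selected letters by independent draws from $\nu$. The training word is then an output of the channel $W'=(1-\tau)W+\tau\nu$. Since the rows of $W$ are independent, there are functions $\psi_a$ such that $\sum_bW(b\mid a')\psi_a(b)$ is $1$ for $a'=a$ and $0$ otherwise.

We have $\|w-z\|^2=1+\|z\|^2-\frac2n\sum_iz_i(w_i)$. The score is this expression with $z_i(w_i)$ replaced by a number $s_i$. If $x_i'\notin\Sigma_0$, then $x_i'$ reveals $w_i$, and we put $s_i=z_i(w_i)$. If $x_i'\in\Sigma_0$, put $s_i=0$ when $i$ is not selected, and otherwise
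\[
s_i=\frac1{\tau\nu(x_i')}\sum_a\psi_a(x_i)\,W'(x_i'\mid a)\,z_i(a).
\]
Condition on $x'$, which fixes $z=Z(x')$. The $s_i$ are independent. A position with $x_i'\in\Sigma_0$ is selected with probability $\tau\nu(x_i')/W'(x_i'\mid w_i)=O(\tau)$, and if it is, then $x_i$ has the law $W(\cdot\mid w_i)$. So $s_i$ has mean $z_i(w_i)$, size $O(1/\tau)$ and variance $O(1/\tau)$. Bernstein's inequality bounds the probability of an error above $\eps\le1$ by $2\exp(-\Omega(\tau n\eps^2))$. This gives the stated accuracy.

In Example~\ref{ex.levels} the channels are $\kappa W+(1-\kappa)\nu$ with $\kappa=(1-1/J)^j\ge\frac18$. The functions $(\psi_a-(1-\kappa)\sum_b\nu(b)\psi_a(b))/\kappa$ serve for them, so the constants are uniform in $j$.

\emph{Gaussian noise.} Let $g$ be an independent standard normal vector. Put
\[
x'=x+\sqrt\tau\,g,\qquad v=x-g/\sqrt\tau,\qquad S(z)=\|x\|^2-1-2\ip{v,z}+\|z\|^2 .
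\]
The normal vectors $x'$ and $v$ are uncorrelated, hence independent. Given $x'$, the number $\ip{v-w,Z(x')}$ is normal with mean zero and variance $O(1/(\tau n))$. Also $\|x\|^2-1$ is within $O(\sqrt{k/n})$ of $\|w\|^2$, except with probability $2^{-6k}$. This gives the stated accuracy.

\emph{Samples.} Select each record independently with probability $\tau$. Replace it by a dummy record with a fresh $t$ and an independent label, which is a uniform sign in classification and a standard normal number in compressed sensing. In classification, divide the labels by $1-2p$ when computing the score. In both cases $\beta$ then has conditional mean $w(t)$ and a known conditional variance $\sigma^2$; in compressed sensing $w(t)$ means $\ip{t,w}$. Let $S(z)$ be the average of $(\beta-z(t))^2-\sigma^2$ over the selected original records, or zero if there are none.

Given $x'$ and the selected set, these terms are independent and uniformly subexponential, with mean $\|w-z\|^2$. There are at least $\tau n/2$ of them, except with probability $e^{-\tau n/8}$. Bernstein's inequality again gives the stated accuracy.

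\emph{Property 3.} The squared total variation distance between two product measures is at most the sum of the squared Hellinger distances of their factors. For Gaussian noise each of these is $O(\tau^2)$. In the other examples the density of a factor is multiplied by $1+\tau(\ell-1)$, where $\ell$ is the likelihood ratio of the dummy law to the true law. For $0<\alpha\le1$ and $s\ge-1$ we have $(\sqrt{1+s}-1)^2\le\min\{s^2,|s|\}\le|s|^{1+\alpha}$. So the total variation distance is $O(\sqrt{n\tau^{1+\alpha}})$ whenever $\E\,\ell^{1+\alpha}=O(1)$.

For discrete channels and classification $\ell$ is bounded, so $\alpha=1$ is allowed. For these and for Gaussian noise take $\tau$ of order $(k/n^2)^{1/3}$. Both the accuracy and the distance are then $O((k^2/n)^{1/6})$.

For compressed sensing put $s=\ip{t,w}$, which is normal with variance at most $R^2$. Then $\ell=e^{s^2/2-\beta s}$ and $\E\,\ell^{1+\alpha}=\E\,e^{\alpha(1+\alpha)s^2/2}$. This is $O(1)$ for the $\alpha$ of the lemma. Take $\tau n$ of order $n^{\alpha/4}$. The distance is $O(n^{-\alpha/4})$ and the accuracy is $O(\sqrt k\,n^{-\alpha/8})$.

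\emph{Rounding.} In the two continuous examples, clip the coordinates to $[-n^2,n^2]$, round them to multiples of $2^{-3n}$, and replace probabilities by rationals with relative error $2^{-3n}$. To split a rounded word, first replace it by a uniform point of its rounding cell. The law of this point is within $O(2^{-n})$ of the unrounded law in total variation. Then split as above and round the results. This changes the probabilities and scores above by $O(2^{-n})$. \qed

\subsection{Proofs of the Theorems}\label{app.proofs}

The first step transfers Property 2 from a fixed destination word to every word for which $x$ has small deficiency, even a word chosen after seeing $x$.

\begin{lemma}\label{lem.valid}
Assume Properties 1 and 2. If $\delta(x\mid w)\le2k$, then, with the expectation taken over the split of $x$,
\[
\E\max_{z\in\Z(x')}\bigl|S(z)-\|w-z\|^2\bigr|=O(\eps).
\]
\end{lemma}

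\begin{proof}
Say that the split \emph{fails} if the maximum exceeds $\eps$. Each program of length at most $2k$ defines a map $Z$, with value $0$ where the program does not output an estimate. By Property 2 and the union bound, failure has probability at most $2^{1-3k}$ when $x$ is drawn from $P_w$. Let $B$ be the set of words $x$ whose split fails with probability more than $1/n$. Then $P_w(B)\le n2^{1-3k}$. Since $\Z(x')$ is enumerable, $B$ can be enumerated from $w$ and $O(\log n)$ bits. By \eqref{eq.test}, its elements have deficiency at least $3k-O(\log n)>2k$. So our $x$ is not in $B$, and the expectation is at most $\eps+O(1/n)$.
\end{proof}

The next lemma is the core of the argument. It shows that a split can move the center only by increasing the radius. Let $P$ be a model with Properties 1 and 2. Let $Q$ be a model with Property 1 and the same $\Y$ and $\K$, whose source words include the training words. Fix $y$, draw $x$ from $P_y$, and assume that the law of $x'$ is within $\eps$ of $Q_y$. Write $\bar y,\rho$ for the center and radius of $x$ in $P$, and $\bar y',\rho',\tilde y'$ for the corresponding objects of $x'$ in $Q$. Put
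\[
D(w,z)=\bigl|\,\|w-z\|^2-\rho^2-\|z-\bar y\|^2\bigr|,
\]
and define $D'$ in the same way from $\bar y'$ and $\rho'$. On $\K$ these functions are bounded, and Lipschitz in $z$, with constants $O(1)$.

\begin{lemma}\label{lem.core}
Let $\Delta=\E\rho'^2-\E\rho^2$ and $\eta=\sqrt{|\Delta|+\eps}$. Then $\Delta\ge-O(\eps)$, and
\begin{equation}\label{eq.a}
\E\max_{z\in\Z(x')}D'(y,z)=O(\eta).
\end{equation}
Moreover, for every rational linear map $T$ of complexity $O(\log n)$ and norm at most $1$ with $T\K\subseteq\K$,
\begin{equation}\label{eq.b}
\E\max_{w\in\Ex(x)}D(w,T\bar y)=O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Fix an $x$ that is typical for $y$. By Lemma~\ref{lem.fit}, Lemma~\ref{lem.valid} applies to $y$ and to every explanation of $x$. Average its conclusion over the distribution $\pi$ of \eqref{eq.pi}, which does not depend on the split. This gives
\[
\E\Bigl[\max_{z\in\Z(x')}\bigl|S(z)-\rho^2-\|z-\bar y\|^2\bigr|\ \Big|\ x\Bigr]=O(\eps).
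\]
Combining this with Lemma~\ref{lem.valid} eliminates the score:
\begin{equation}\label{eq.star}
\E\Bigl[\max_{z\in\Z(x')}D(w,z)\ \Big|\ x\Bigr]=O(\eps)
\qquad\text{for every }w\in\Ex(x)\cup\{y\}.
\end{equation}

Take $w=y$ and $z=\tilde y'$, which belongs to $\Z(x')$ by Lemma~\ref{lem.center}. Since $x$ is atypical with probability at most $1/n$, we get $\E D(y,\bar y')=O(\eps)$. With probability at least $1-\eps-1/n$ the word $x'$ is typical for $y$ in $Q$, and then Lemma~\ref{lem.center} gives $\|y-\bar y'\|^2\le\rho'^2+O(n^{-1/2})$. Hence there is a random variable $\zeta\ge0$ with $\E\zeta=O(\eps)$ such that
\[
\rho^2+\|\bar y-\bar y'\|^2\le\rho'^2+\zeta .
\]
Taking expectations yields $\Delta\ge-O(\eps)$ and $\E\|\bar y-\bar y'\|^2=O(\eta^2)$. The same inequality shows that $\rho'^2-\rho^2+\zeta\ge0$, so $\E|\rho'^2-\rho^2|\le\Delta+2\E\zeta=O(\eta^2)$.

On $\K$ the functions $D$ and $D'$ differ by at most $|\rho'^2-\rho^2|+O(\|\bar y-\bar y'\|)$, which has expectation $O(\eta)$. So \eqref{eq.a} follows from \eqref{eq.star} with $w=y$.

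For \eqref{eq.b}, take $z=T\tilde y'\in\Z(x')$ in \eqref{eq.star}. For typical $x$ and every $w\in\Ex(x)$,
\[
D(w,T\bar y)\le O(\eps)+O\bigl(\E\bigl[\|\bar y-\bar y'\|\bigm|x\bigr]\bigr).
\]
The right side does not depend on $w$. Take the maximum over $w$ and then the expectation over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Apply Lemma~\ref{lem.core} with $Q=P$. Then $\rho'^2$ is the same bounded function of $x'$ as $\rho^2$ is of $x$. By Property 3, $|\Delta|=O(\eps)$, and so $\eta=O(\sqrt\eps)$.

The maximum in \eqref{eq.a} is a bounded function of $x'$ alone. By Property 3 again,
\begin{equation}\label{eq.i}
\E\max_{z\in\Z(x)}D(y,z)=O(\sqrt\eps).
\end{equation}
This is Item (i); the case $z=\bar y$ follows from the case $z=\tilde y$. Item (ii) is \eqref{eq.b} with $T$ the identity. If $x$ is typical, then $\Ex(x)\subseteq\Z(x)$ by Lemma~\ref{lem.fit}, so Item (iii) follows from (i) with $z=\hat y$ and (ii). Atypical words contribute $O(1/n)$ to the expectation. Let $\xi(x)$ be the largest of the errors.
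\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.type}]
Expanding the squares shows that for all $w$ and $z$,
\begin{equation}\label{eq.polar}
2|\ip{w-\bar y,z}|\le D(w,z)+D(w,0).
\end{equation}
Given a word $z$ and letters $a,b$, let $z^*$ be the array whose entry $(i,a)$ is $1$ when $z_i=b$, and whose other entries are $0$. If $C(z\mid x)\le k+O(\log n)$, then $z^*\in\Z(x)$. Now \eqref{eq.i}, \eqref{eq.polar} and Markov's inequality give $\ip{y,z^*}=\ip{\bar y,z^*}+o(1)$ for all such $z$ at once. This is \eqref{eq.cal}.

By Lemma~\ref{lem.fit}, \eqref{eq.cal} also applies to $z=\hat y$. The sum on its right side is then $\ip{\hat y,T\bar y}$, where $T$ moves the entry $(i,a)$ to the place $(i,b)$ for every $i$ and discards the other entries. By \eqref{eq.b}, for $T$ and for the zero map, and by \eqref{eq.polar}, this equals $\ip{\bar y,T\bar y}+o(1)$. That proves \eqref{eq.type}.
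\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.chain}]
For $0\le j\le J$ apply Lemma~\ref{lem.core} with $P=P^j$ and $Q=P^{j+1}$, and call the resulting quantities $\Delta_j$ and $\eta_j$. The sum of the $\Delta_j$ telescopes and is $O(1)$. Since each $\Delta_j\ge-O(\eps)$, we get $\sum_j|\Delta_j|=O(1+J\eps)$. By concavity of the square root, the average of the $\eta_j$ is $O(\sqrt{\eps+1/J})$.

In the model $P^j$, Item (i) follows from \eqref{eq.a} for step $j-1$, and Item (ii) from \eqref{eq.b} for step $j$. Item (iii) follows from these as before. Thus $\E\xi_j=O(\eta_{j-1}+\eta_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.area}]
Fix a small rational $\gamma>0$. Here $o(n)$ may depend on $\gamma$, but the constants in $O(\gamma n)$ do not. Let $\nu$ be the uniform distribution on $\Gamma$.

Let $q(x)$ be an array of rational probability vectors with all entries at least $\gamma/|\Gamma|$ and with $C(q(x)\mid x)\le k$. We claim that, uniformly for $\gamma\le\theta\le1-\gamma$ and $x=x^\theta$,
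\begin{equation}\label{eq.cross}
\E\sum_{i\text{ erased}}\log\frac1{q_i(y_i)}
=\E\sum_{i\text{ erased}}\sum_a\bar y_i(a)\log\frac1{q_i(a)}+o(n).
\end{equation}
If $\theta$ is a multiple of $1/n$, apply \eqref{eq.i} and \eqref{eq.polar} to the array that has entries $\log(1/q_i(a))/\log(|\Gamma|/\gamma)$, rounded to multiples of $1/n$, at the erased positions, and zeros elsewhere. For other $\theta$, rounding $\theta$ changes the law of $x^\theta$ by $o(1)$ in total variation.

Give the positions independent uniform times $t_i\in[0,1]$, and let $x^\theta$ erase those with $t_i\le\theta$. Note that $H(\bar y_i)=0$ at positions that are not erased, so $h_y(\theta)\le n\log|\Gamma|$.

\emph{Lower bound.} Let $M$ be the distribution on $\Gamma^n$ proportional to $2^{-C(w)}$. Then $\log1/M(y)=C(y)+O(\log n)$. Let $M_i(a\mid x)$ be the probability that the $i$th letter is $a$, given consistency with $x$. Reveal the letters of $y$ in order of decreasing time, and use the chain rule:
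\[
\log\frac1{M(y)}=\int_0^1\frac1\theta\,\E\sum_{i\text{ erased}}\log\frac1{M_i(y_i\mid x^\theta)}\,d\theta .
\]
The weights $2^{-C(w)}$ can be approximated from below. The total weight of the completions of $x$ can be specified with relative error $1/n$ in $O(\log n)$ bits. From $x$ and these bits we can compute probability vectors $\tilde M_i$ within $O(1/n)$ of all the $M_i(\cdot\mid x)$.

Put $q_i=(1-\gamma)\tilde M_i+\gamma\nu$. For large $n$ we have $q_i\ge(1-\gamma)M_i$ in every entry. Cross-entropy is at least entropy, so by \eqref{eq.cross} the integrand is at least $h_y(\theta)-O(\gamma n)-o(n)$ on $[\gamma,1-\gamma]$. Elsewhere it is nonnegative. Therefore $C(y)\ge\int h_y-O(\gamma n)-o(n)$.

\emph{Upper bound.} Now put $q_i=(1-\gamma)\tilde y_i+\gamma\nu$. By Lemma~\ref{lem.center}, $\sum_{i,a}|\tilde y_i(a)-\bar y_i(a)|=O(\sqrt n)$. So the right side of \eqref{eq.cross} is at most $\theta\,(h_y(\theta)+O(\gamma n))+o(n)$.

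Choose $\theta_0$ uniformly in $[\gamma,2\gamma]$. For every $j\ge0$ with $\theta_j=\theta_0+j\gamma\le1-\gamma$, let $B_j$ be the set of positions with $\theta_j-\gamma<t_i\le\theta_j$. Let $\omega$ record these blocks, and which of the other positions lie above them and which below. Given $\omega$, describe $y$ as follows. First write down the letters outside the blocks; their expected number is at most $3\gamma n$. Then treat the blocks in order of decreasing $j$. When $B_j$ is reached, $x^{\theta_j}$ is known. Specify $q(x^{\theta_j})$ in $O(\log n)$ bits, and encode the letters in $B_j$ by the Shannon--Fano code for the product of the $q_i$.

Given $\theta_0$ and $x^{\theta_j}$, an erased position lies in $B_j$ with probability $\gamma/\theta_j$. By \eqref{eq.cross}, block $j$ costs at most $\gamma\,(h_y(\theta_j)+O(\gamma n))+o(n)$ bits in expectation. Sum over $j$ and average over $\theta_0$ to get
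\[
\E\,C(y\mid\omega)\le\int_0^1 h_y(\theta)\,d\theta+O(\gamma n)+o(n).
\]
By Markov's inequality, $C(y\mid\omega)\le l$ with probability more than $1/n$, for some integer $l=\E\,C(y\mid\omega)+O(1)$. At most $n2^{l+1}$ words have this property. They can be enumerated, because the law of $\omega$ is computable from $n$ and $\gamma$. Hence $C(y)\le l+O(\log n)$. Letting $\gamma$ tend to zero completes the proof.
\end{proof}

\end{document}
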